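\documentclass[12pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{amssymb}
\begin{document}

\begin{center}
{\Large\bf Photoelectric threshold for Maxwell theory\\[4pt]
on twist-deformed space-time}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{abstract}
We derive the photoelectric threshold on the twisted space-time
$[x_1,x_2]=2if(t)$ from the gauge-invariant coupling of light to the electrons
of a metal, for arbitrary $f$ and to all orders in the deformation. We prove
that an exact threshold exists if and only if $f$ is at most linear in time.
For linear and for slowly varying $f$ we find the threshold frequency in closed
form. It is lowered by the derivative $\dot f$ and does not depend on $f$
itself. In particular, the enhancement predicted by the oscillator model for
canonical noncommutativity is absent in the field theory.
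\end{abstract}
\bigskip

Space-times with noncommuting coordinates have been studied since the work of
Snyder \cite{snyder}. The present interest in them comes from gravitational
limits on localization \cite{dfr} and from open strings in a background field
\cite{sw}. It is therefore natural to ask how such a structure would show up in
elementary quantum processes (see e.g. \cite{lamb}).

The classification of deformed Poincar\'e \cite{class1} and Galilei
\cite{class2} symmetries leads to three families of quantum spaces, with the
commutator $[x_\mu,x_\nu]$ equal to

\medskip\noindent
{\bf 1)} $i\theta_{\mu\nu}$ (canonical deformation),

\medskip\noindent
{\bf 2)} $i\theta_{\mu\nu}^{\rho}x_\rho$ (Lie-algebraic deformation),

\medskip\noindent
{\bf 3)} $i\theta_{\mu\nu}^{\rho\sigma}x_\rho x_\sigma$ (quadratic deformation).

\medskip\noindent
Twisting the enlarged Galilei and Newton-Hooke Hopf algebras \cite{nnh} gives,
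among others, the spaces
\begin{equation}
{\bf 4)}\qquad [\,x_1,x_2\,]=2if(t)\;,\qquad t\ \text{and}\ x_3\ \text{central}\;,
\label{space}
\end{equation}
where $f$ is built from powers of $t$ and from trigonometric or hyperbolic
functions of $t/\tau$. Below, $f$ may be any smooth real function.

The photoelectric equation $K=\hbar\omega-W$ \cite{einstein}, with $W$ the work
function, was adapted to the spaces (\ref{space}) by Daszkiewicz \cite{dasz}. He
represented the light by a noncommutative oscillator of mass $m_0$, with the
momentum commutator tuned to make the spectrum isotropic, and obtained
\begin{equation}
K=\hbar\omega\left(1+m_0^2\omega^2f^2(t)/\hbar^2\right)-W\;.\label{toy}
\end{equation}
The resulting threshold tends to zero for large constant $f$. It is stressed in
\cite{dasz} that the oscillator is a toy model, standing in for Maxwell theory
on the quantum space. Three other papers are close to our subject. Li and
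Chamoun \cite{li} computed the photoionization amplitude of hydrogen to first
order in a constant $\theta_{ij}$. Sitarz \cite{sitarz} proposed a
gauge-invariant Maxwell action for time-dependent noncommutativity. Robbins and
Sethi \cite{rs} showed, for scalar fields, that varying noncommutativity
modifies the conservation laws at a vertex.

Here we replace the toy model by the field theory and obtain the threshold from
the transition probabilities. Both the light and the metal are placed on the
space (\ref{space}). We take a Sommerfeld metal at zero temperature whose
surface is the noncommutative plane. It is lit by a prescribed $p$-polarized
pulse, at an angle of incidence $0<\vartheta<\pi/2$. Working to lowest order in
the intensity and exactly in $f$, we prove the following.

\medskip\noindent
{\bf a)} An exact threshold exists if and only if $\ddot f=0$, i.e., if and only
if the commutator (\ref{space}) is a combination of types {\bf 1)} and {\bf 2)}.
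For any other $f$, every pulse of any frequency ejects electrons with nonzero
probability.

\medskip\noindent
{\bf b)} For slowly varying $f$ the photocurrent sets in at the frequency
(\ref{threshold}), which depends on $\dot f(t)$ and not on $f(t)$. For
$\ddot f=0$ this is the exact threshold.

\medskip\noindent
{\bf c)} For every nonconstant periodic $f$ a steady current flows at all
frequencies.

\medskip\noindent
{\bf d)} A constant $f$ has no effect at all. This holds at any intensity.

\medskip
We begin with the coupling of light to the electron.\footnote{The need to
correct the electric field by terms containing $\dot\theta^{ij}$ was recognized
in \cite{sitarz}, and we claim no priority for an invariant Maxwell action. We
give an operator derivation because it supplies the electron coupling as well.}
Put $\theta^{12}=-\theta^{21}=2f(t)$, $\theta^{i3}=0$ and
$\beta^{ij}=\dot\theta^{ij}/2$. The space (\ref{space}) is realized by the
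product
\begin{equation}
u\star v=u\,\exp\Big(\frac i2\overleftarrow{\partial_i}\,\theta^{ij}(t)\,
\overrightarrow{\partial_j}\Big)v\;.\label{star}
\end{equation}
We identify a function $u$ with the operator $\psi\mapsto u\star\psi$, which is
Hermitian for real $u$, and we write $\{\cdot,\cdot\}$ for the anticommutator.
Differentiation of (\ref{star}) gives
\begin{equation}
[\,\partial_i,u\,]=u_{,i}\;,\qquad
[\,\partial_t,u\,]=\dot u+\frac i2\beta^{ij}\{u_{,i},\partial_j\}\;,
\label{leibniz}
\end{equation}
where we used $\beta^{ij}u_{,ij}=0$. To compensate for the last term we
introduce, for real potentials $a_0$ and $a_i$, the anti-Hermitian operators
\begin{equation}
D_i=\partial_i-ia_i\;,\qquad
D_t=\partial_t-ia_0+\frac12\beta^{ij}\{a_i,\partial_j\}\;.\label{cov}
\end{equation}
For a real function $\lambda$ the rules (\ref{leibniz}) yield
\begin{equation}
i[\lambda,D_i]=-i\,\delta a_i\;,\qquad
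i[\lambda,D_t]=-i\,\delta a_0+\frac12\beta^{ij}\{\delta a_i,\partial_j\}\;,
\end{equation}
with
\begin{equation}
\delta a_i=\lambda_{,i}+i[\lambda,a_i]\;,\qquad
\delta a_0=\dot\lambda+i[\lambda,a_0]+\frac12\beta^{ij}\{a_i,\lambda_{,j}\}\;.
\label{gauge}
\end{equation}
Thus $D_i$ and $D_t$ are covariant under (\ref{gauge}) combined with
$\delta\psi=i\lambda\star\psi$. The same rules give
\begin{equation}
[D_i,D_k]=-iF_{ik}\;,\qquad
[D_t,D_k]=-iF_{0k}+\frac12\beta^{ij}\{F_{ik},D_j\}\;,\label{curv}
\end{equation}
where\footnote{The last term of $F_{0k}$ is the expression which appears in the
Seiberg-Witten differential equation \cite{sw}.}
\begin{align}
F_{ik}&=a_{k,i}-a_{i,k}-i[a_i,a_k]\;,\\
F_{0k}&=\dot a_k-a_{0,k}-i[a_0,a_k]+\frac12\beta^{ij}\{a_i,\,a_{k,j}+F_{jk}\}\;.
\end{align}
By (\ref{curv}) both fields transform as $\delta F=i[\lambda,F]$. Since
$\int d^3x\,u\star v=\int d^3x\,uv$ at each time and $x_3$ is central, the
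minimally coupled action
\begin{equation}
S=\int dt\,d^3x\left[\frac{\epsilon_0\hbar^2}{2e^2}
\Big(F_{0k}F_{0k}-\frac{c^2}{2}F_{ik}F_{ik}\Big)
+\bar\psi\Big(i\hbar D_t+\frac{\hbar^2}{2m}D_iD_i-V(x_3)\Big)\psi\right]
\label{action}
\end{equation}
is exactly gauge invariant. It is written in the rest frame of the metal, and
$m$ is the electron mass. The part of the field action which is quadratic in the
potentials is that of ordinary Maxwell theory. Weak light waves therefore
propagate as usual, and the deformation enters through their absorption.

Let $(x_1,x_3)$ be the plane of incidence and write $z=x_3$. A $p$-polarized
wave has $a_2=0$ and does not depend on $x_2$. On such fields the
$x_2$-independent transformations (\ref{gauge}) are the ordinary Abelian ones,
and we use them to remove $a_1$. So we take $a_1=a_2=0$ and
\begin{equation}
a_\mu=\chi(t/T)\left[\alpha_\mu(z)\,e^{i(kx_1-\omega t)}+{\rm c.c.}\right]
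\quad(\mu=0,3)\;,\qquad k=\frac\omega c\sin\vartheta\;.\label{wave}
\end{equation}
Here $T$ is the duration of the pulse, and $\chi$ is a real Schwartz function
with $\int\chi^2=1$. The profiles $\alpha_\mu$ describe the incident, reflected
and transmitted light. We assume only that they are smooth, that they and their
derivatives are bounded and decay exponentially inside the metal, and that
$\alpha_3(0)\neq0$. The last condition says that the magnetic field does not
vanish at the surface.

The momentum $p_2$ is conserved. At fixed $p_2$ the product (\ref{star}) with an
$x_2$-independent function only shifts its argument (the dipole shift of
\cite{bs}). Hence (\ref{action}) gives the Hamiltonian
\begin{equation}
H=\frac{\hat p_1^2+p_2^2+(\hat p_3-\hbar a_3)^2}{2m}+V(z)-\hbar a_0\;,\qquad
a_\mu=a_\mu\Big(t,\,x_1-\frac{f(t)p_2}{\hbar},\,z\Big)\;,\label{ham}
\end{equation}
in which all products are ordinary.

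As in the standard theory of the surface photoeffect \cite{ts}, we set $V=-U$
for $z<0$ and $V=0$ for $z>0$, with $U=E_F+W$ and $E_F=p_F^2/2m$. Let
$h=\hat p_3^2/2m+V$. The occupied states are
$e^{i(p_1x_1+p_2x_2)/\hbar}u(z)$, where $hu=(p_3^2/2m-U)u$ and $p$ runs over the
half-ball
\begin{equation}
{\cal B}=\{\,p\;:\;|p|\le p_F\,,\ p_3>0\,\}\;.
\end{equation}
For $z<0$ we have $u=(2/\pi\hbar)^{1/2}\cos(p_3z/\hbar+{\rm const})$. For $z>0$
we have $u=u(0)e^{-\eta z}$, with $u(0)\ne0$ and $\eta\ge\sqrt{2mW}/\hbar$. An
electron leaving the metal with normal energy $E>0$ is described by the complex
conjugate of the energy-normalized solution
\begin{equation}
v_E(z)=\Big(\frac{m}{2\pi\hbar^2q}\Big)^{1/2}\times
\begin{cases}-2i\sin qz+b\,e^{iqz}\;,&z>0\;,\\ b\,e^{-iQz}\;,&z<0\;,\end{cases}
\label{final}
\end{equation}
where $\hbar q=\sqrt{2mE}$, $\hbar Q=\sqrt{2m(E+U)}$ and $b=2q/(q+Q)$. The first
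term of (\ref{wave}) has the matrix element
\begin{equation}
M_+(E,p_3)=\int dz\;v_E\,w\;,\qquad
w=-\hbar\alpha_0u+\frac{i\hbar^2}{m}\Big(\alpha_3u'+\frac12\alpha_3'u\Big)\;,
\end{equation}
and the second term gives $M_-$, with $\bar\alpha_\mu$ in place of $\alpha_\mu$.
We put $G_\pm=|M_\pm|^2$ for $E>0$ and $G_\pm=0$ for $E\le0$. All that we need
to know about these functions is the following property.

\medskip\noindent
{\bf (P)} {\it The functions $G_\pm$ are bounded and continuous in $E$. For each
$p_3$ their zeros in $E>0$ are isolated.}

\medskip\noindent
To check it, note that $w$ decays exponentially in both directions, uniformly in
$p_3$, while (\ref{final}) gives $|v_E|\le C\min\{E^{-1/4},E^{1/4}(1+|z|)\}$.
This proves boundedness and continuity, also at $E=0$. The exponential decay
makes $M_\pm$ real-analytic for $E>0$, so it remains to exclude $M_\pm\equiv0$.
The function $w$ is continuous. At $z=0$ the derivative $u''$ jumps by
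$2mUu(0)/\hbar^2$, and hence $w'$ jumps by $2iU\alpha_3(0)u(0)$. Using
$Ev_E=hv_E$ and integrating by parts twice, we get
\begin{equation}
E\,M_+=-\frac{i\hbar^2U}{m}\,\alpha_3(0)u(0)v_E(0)+\int_{z\ne0}dz\;v_E\,hw\;.
\end{equation}
Multiply this by $q^{1/2}$ and let $E\to\infty$. The first term has a nonzero
limit, and the second tends to zero by the Riemann-Lebesgue lemma. Thus
$M_+\not\equiv0$, and the same argument applies to $M_-$.

We can now compute the yield. The two terms of (\ref{wave}) change $p_1$ into
$p_1\pm\hbar k$, so they do not interfere. By (\ref{ham}) their first-order
amplitudes are
\begin{equation}
-\frac i\hbar\,M_\pm(E,p_3)\;
I\Big(\frac{E-E_\pm(p)}{\hbar},\,\pm\frac{kp_2}{\hbar}\Big)\;,
\end{equation}
where
\begin{align}
E_\pm(p)&=\frac{p_3^2}{2m}-U\pm\hbar\omega\mp\frac{\hbar kp_1}{m}
-\frac{\hbar^2k^2}{2m}\;,\label{epm}\\
I(\nu,s)&=\int dt\;e^{i\nu t}g_s(t)\;,\qquad g_s(t)=\chi(t/T)\,e^{-isf(t)}\;.
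\end{align}
We integrate the squared amplitudes over $E$, and over the Fermi sea with the
weight $2\,d^3p/(2\pi\hbar)^2$. The number of electrons emitted per unit area is
then
\begin{equation}
Y=\frac{1}{2\pi^2\hbar^3}\sum_\pm\int_{\cal B}d^3p\int d\nu\;
G_\pm\big(E_\pm(p)+\hbar\nu,\,p_3\big)\,
\big|I(\nu,\pm kp_2/\hbar)\big|^2\;.\label{yield}
\end{equation}
No expansion in $f$ has been made, and $f$ may grow arbitrarily fast.

\medskip
Let us first ask whether $Y$ can vanish. Suppose that $Y=0$ for some $\omega>0$
and some pulse. Put $\nu_*=\sup_{\cal B}|E_+|/\hbar$ and $s_0=kp_F/\hbar$. By
{\bf (P)}, the factor $G_+$ in (\ref{yield}) is positive for almost all
$(p,\nu)$ with $\nu>\nu_*$. Since $I$ is continuous, it follows that
\begin{equation}
I(\nu,s)=0\qquad\text{for}\quad\nu>\nu_*\;,\quad|s|\le s_0\;.
\end{equation}
The functions $\chi$ and $f$ are real, so $\overline{I(\nu,s)}=I(-\nu,-s)$, and
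$I$ vanishes for $\nu<-\nu_*$ too. Every $g_s$ with $|s|\le s_0$ therefore has a
compactly supported Fourier transform, and extends to a nonzero entire function
of exponential type. Fix $s=s_0$. For each integer $n\ge1$ the identity
\begin{equation}
(g_{s/n})^n=g_s\,(g_0)^{n-1}
\end{equation}
holds on the real axis, and hence in the whole complex plane. Comparing the
orders of vanishing of both sides at any point, we find
\begin{equation}
{\rm ord}\,g_s-{\rm ord}\,g_0=n\,\big({\rm ord}\,g_{s/n}-{\rm ord}\,g_0\big)\;.
\end{equation}
The left side is divisible by every $n$, so it is zero. By Hadamard's
factorization theorem \cite{boas}, two entire functions of order at most one
with the same zeros and multiplicities differ by a factor $e^{A+Bt}$. Hence
$e^{-isf(t)}=e^{A+Bt}$ away from the isolated zeros of $g_0$, and by continuity
for all real $t$. Differentiation gives $-is\dot f=B$. We have shown that
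\begin{equation}
\ddot f\not\equiv0\quad\Longrightarrow\quad
Y>0\ \ \text{for every pulse and every}\ \omega>0\;.\label{nogo}
\end{equation}
This includes pulses whose whole spectrum lies far below $W/\hbar$.

\medskip
In the remaining case $f(t)=\theta+\kappa t$ we have
\begin{equation}
|I(\nu,s)|=T\,\big|\tilde\chi\big(T(\nu-s\kappa)\big)\big|\;,\qquad
\tilde\chi(y)=\int d\sigma\,e^{iy\sigma}\chi(\sigma)\;.\label{linear}
\end{equation}
The final energies thus concentrate at $E_\pm(p)\pm\kappa kp_2$. The reflection
$(p_1,p_2)\to-(p_1,p_2)$ turns the energy with the lower sign into the one with
the upper sign, diminished by $2\hbar\omega$. The largest normal kinetic energy
of a photoelectron is therefore
\begin{equation}
K(\omega,\kappa)=\sup_{p\in{\cal B}}\,\big[E_+(p)+\kappa kp_2\big]\;.
\end{equation}
At fixed $p_1^2+p_2^2=r^2$ we have two bounds, which can be saturated together:
\begin{equation}
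\frac{p_3^2}{2m}-U\le-W-\frac{r^2}{2m}\;,\qquad
-\frac{\hbar kp_1}{m}+\kappa kp_2\le\frac{Rr}{m}\;,
\end{equation}
with $R=k\sqrt{\hbar^2+m^2\kappa^2}$. Consequently
\begin{equation}
K=\hbar\omega-W-\frac{\hbar^2k^2}{2m}+\max_{0\le r\le p_F}\frac{2Rr-r^2}{2m}\;.
\label{kmax}
\end{equation}
For $R\le p_F$ the maximum is reached at $r=R$, and we arrive at the deformed
photoelectric equation
\begin{equation}
K=\hbar\omega+\frac{m\kappa^2\sin^2\vartheta}{2c^2}\,\omega^2-W\;.
\label{einstein}
\end{equation}
For $R>p_F$ one has to subtract $(R-p_F)^2/2m$ from the right side. The positive
root of (\ref{einstein}) is
\begin{equation}
\boxed{\;\omega_{tr}(\kappa)=\frac{2W/\hbar}
{1+\sqrt{1+2mW\kappa^2\sin^2\vartheta/(\hbar c)^2}}\;,\qquad\kappa=\dot f\;.\;}
\label{threshold}
\end{equation}
From now on we stay in the nonrelativistic range $W,\hbar\omega<mc^2$ and assume
$W\le E_F$.\footnote{For $W>E_F$ formula (\ref{threshold}) holds as long as it
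gives $R\le p_F$. Otherwise the maximum in (\ref{kmax}) is at $r=p_F$, and the
threshold equation is the quadratic $\hbar\omega-\hbar^2k^2/2m+Rp_F/m=U$.} At
the frequency (\ref{threshold}) we then have
\begin{equation}
\frac{R^2}{2m}=\frac{\hbar^2k^2}{2m}+W-\hbar\omega_{tr}<W\le E_F\;,
\end{equation}
so (\ref{einstein}) applies there for every $\kappa$. Moreover, $K$ increases
strictly with $\omega$, because $\hbar\omega-\hbar^2k^2/2m$ does and the last
term of (\ref{kmax}) is nondecreasing. Hence $K$ has the sign of
$\omega-\omega_{tr}$.

Take now a pulse with $\tilde\chi$ supported in $[-1,1]$. By (\ref{yield}) and
(\ref{linear}), $Y=0$ whenever $K+\hbar/T\le0$. For $\omega<\omega_{tr}$ the
yield thus vanishes identically once $T$ is large enough. We show next that
above $\omega_{tr}$ it grows in proportion to $T$. Together with (\ref{nogo})
this will prove {\bf a)}.

\medskip
We do so for any deformation whose derivative changes on the time scale of the
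pulse. Write
\begin{equation}
f(t)=\theta+T\varphi(t/T)\;,\qquad\dot f(t)=\varphi'(t/T)\;,\label{slow}
\end{equation}
and let $T\to\infty$ with the smooth function $\varphi$ fixed. The linear case
is $\varphi(\sigma)=\kappa\sigma$. By Plancherel's theorem
$d\mu_T=|I(\nu,s)|^2d\nu/2\pi T$ is a probability measure, with the
characteristic function
\begin{equation}
\int e^{-i\nu y}d\mu_T=\int d\sigma\;\chi(\sigma+y/T)\,\chi(\sigma)\,
e^{-is[f(T\sigma+y)-f(T\sigma)]}\;.\label{char}
\end{equation}
For (\ref{slow}) this tends to
$\int d\sigma\,\chi^2(\sigma)e^{-is\varphi'(\sigma)y}$ by dominated
convergence. According to L\'evy's continuity theorem \cite{feller}, pointwise
convergence to a characteristic function implies convergence of the integrals of
all bounded continuous functions. Property {\bf (P)} lets us apply this to
(\ref{yield}) and take the limit under the integral over ${\cal B}$. The result
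is
\begin{equation}
\lim_{T\to\infty}\frac YT=\int d\sigma\;\chi^2(\sigma)\,
J\big(\varphi'(\sigma)\big)\;,\label{adiabatic}
\end{equation}
with the instantaneous current
\begin{equation}
J(\kappa)=\frac1{\pi\hbar^3}\sum_\pm\int_{\cal B}d^3p\;
G_\pm\big(E_\pm(p)\pm\kappa kp_2,\,p_3\big)\;.\label{current}
\end{equation}
If $K\le0$, then $J=0$. If $K>0$, the argument $E_++\kappa kp_2$ is positive on
an open subset of ${\cal B}$. It is a strictly monotone function of $p_1$, so by
{\bf (P)} the integrand is positive almost everywhere on this subset. Therefore
\begin{equation}
J\big(\dot f(t)\big)>0\quad\Longleftrightarrow\quad
\omega>\omega_{tr}\big(\dot f(t)\big)\;,
\end{equation}
which completes the proof of {\bf a)} and {\bf b)}.

The emission (\ref{nogo}) below this frequency is very weak in the slow regime.
Let $\chi$ have compact support, on which
$K(\omega,\varphi'(\sigma))\le-\Delta<0$. Up to a constant phase,
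$I=T\int d\sigma\,\chi\,e^{iT\Phi}$ with $\Phi=\nu\sigma-s\varphi(\sigma)$. For a
final energy $E>0$ we have $\hbar\Phi'\ge E+\Delta$, while each higher
derivative of $\Phi$ is bounded uniformly in $E$ and $p$. Integrating by parts
$N$ times we get $|I|\le C_NT^{1-N}(E+\Delta)^{-N}$. So $Y$ decreases faster
than any power of $1/T$.

\medskip
The opposite regime, that of a pulse much longer than the time scale of the
deformation, arises for the oscillating Newton-Hooke spaces. Let $f$ be a fixed
nonconstant function of period $2\pi\tau$, and expand
\begin{equation}
e^{-isf(t)}=\sum_{n\in\mathbb Z}c_n(s)\,e^{-int/\tau}\;.
\end{equation}
The series converges absolutely. We insert it into (\ref{char}). By the
Riemann-Lebesgue lemma only the diagonal terms survive as $T\to\infty$, and the
limit is $\sum_n|c_n(s)|^2e^{-iny/\tau}$. The same argument as before gives the
steady current
\begin{equation}
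\lim_{T\to\infty}\frac YT=\frac1{\pi\hbar^3}\sum_\pm\sum_{n}\int_{\cal B}d^3p\;
\Big|c_n\Big(\pm\frac{kp_2}{\hbar}\Big)\Big|^2\,
G_\pm\Big(E_\pm(p)+\frac{n\hbar}{\tau},\,p_3\Big)\;.\label{periodic}
\end{equation}
For $f=\theta\sin(t/\tau)$ the $c_n(s)$ are Bessel functions of $s\theta$, as in
photon-assisted tunnelling \cite{tg}.

Each $c_n$ is an entire function of $s$. Suppose that $c_n\equiv0$ for all
$n>N$. Expanding in $s$ and using the reality of $f$, we see that every power
$f^j$ is a trigonometric polynomial of degree at most $N$. This is impossible,
because $f$ would have some degree $d\ge1$, and $f^j$ the degree $jd$. We can
therefore choose $n$ such that $c_n\not\equiv0$ and $E_++n\hbar/\tau>0$ on all
of ${\cal B}$. The corresponding integrand in (\ref{periodic}) is positive
almost everywhere. The current is thus positive for every $\omega>0$, which is
statement {\bf c)}.

\medskip
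Finally, consider the canonical deformation $f(t)=\theta$. The Hamiltonian
(\ref{ham}) becomes
\begin{equation}
H_\theta=e^{-i\theta\hat p_1\hat p_2/\hbar^2}\;H_{\theta=0}\;
e^{i\theta\hat p_1\hat p_2/\hbar^2}\;.
\end{equation}
The conjugating operator does not depend on time, and it multiplies each initial
and each final state by a phase. All transition probabilities are therefore
independent of $\theta$, to every order in the intensity. This proves {\bf d)}.
In particular $\omega_{tr}=W/\hbar$.

The difference from (\ref{toy}) is easy to trace. The isotropy condition of
\cite{dasz} sets $[\hat p_1,\hat p_2]=-2im_0^2\omega^2f$, and with this choice
the oscillator Hamiltonian is the undeformed one multiplied by
$1+m_0^2\omega^2f^2/\hbar^2$. Neither the mass $m_0$ nor this
frequency-dependent commutator follows from (\ref{space}), and neither appears in
the action (\ref{action}).

An enhancement does occur in the field theory, but it comes from the time
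dependence of the twist. By (\ref{ham}) the electron sees the wave drifting
along the surface with velocity $\dot fp_2/\hbar$, and so absorbs it at a
Doppler-shifted frequency. Formula (\ref{threshold}) gives
$\omega_{tr}<W/\hbar$ whenever $\dot f\ne0$, and
\begin{align}
\omega_{tr}&=\frac W\hbar\left[1-\frac{W\sin^2\vartheta}{2mc^2}
\Big(\frac{m\dot f}{\hbar}\Big)^2+O(\dot f^4)\right]
&&\text{for}\quad\dot f\to0\;,\\
\omega_{tr}&\sim\frac{c\,\sqrt{2W/m}}{|\dot f|\,\sin\vartheta}\;
\longrightarrow\;0&&\text{for}\quad|\dot f|\to\infty\;.
\end{align}
For $W=5$ eV the relative shift is about
$5\cdot10^{-6}(m\dot f/\hbar)^2\sin^2\vartheta$, which is negligible for a
Planck-scale $f$ varying on cosmological times. The second limit is a property
of the model only, since a shift of order one requires a drift velocity
comparable with $c$. We have not treated other orientations of the surface, or
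the loop corrections to photon propagation \cite{mst}. Within these limits,
twisted space-time extends the photoelectric effect below $W/\hbar$ exactly when
its noncommutativity depends on time.

\end{document}
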